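\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\A{\mathbb{A}}
\newcommand\F{\mathbb{F}}
\newcommand\Hh{\mathcal{H}}
\newcommand\Ll{\mathcal{L}}
\newcommand\Oo{\mathcal{O}}
\newcommand\Sat{\mathcal{S}}
\newcommand\fg{\mathfrak{g}}
\newcommand\fn{\mathfrak{n}}
\newcommand\fm{\mathfrak{m}}
\newcommand\Ad{\mathrm{Ad}}
\newcommand\pr{\mathrm{pr}}
\newcommand\Res{\mathrm{Res}}
\newcommand\ba{\backslash}

\newtheorem{lem}{\textsc{Lemma}}[section]
\newtheorem{prop}[lem]{\textsc{Proposition}}
\newtheorem{theo}[lem]{\textsc{Theorem}}
\numberwithin{equation}{section}

\begin{document}

\title{An elementary proof of Eisenstein functoriality for maximal parabolic subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
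Generalising an argument of Scholze, Clozel showed that the systems of Hecke
eigenvalues in the inner cohomology of a maximal Levi subgroup of $G$ reappear in
the cohomology of $G$. We give a short proof, for torsion coefficients and for
local systems, which needs no compactification, no reduction theory and no spectral
sequence. With torsion coefficients the theorem requires a condition on the level
at the residue characteristic, which had been left implicit. An example shows that
it is false without this condition.

\section{Introduction}

A connected reductive $\Q$--group $G$ and a neat compact open subgroup $K$ of
$G(\A_f)$ determine a manifold
$$
S_K=G(\Q)\ba G(\A)/A_GK_\infty K ,
$$
whose cohomology is a module over the unramified Hecke algebra $\Hh$. A parabolic
subgroup $P=MN$ gives manifolds $S^P$ and $S^M$ of the same kind. Following Harder
\cite{Ha} and Schwermer \cite{Sch}, one tries to transport classes from $S^M$ to
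$S_K$ by Eisenstein series; the obstacle is that these may have poles.

For $P$ maximal, Scholze \cite[V.2]{Scho} found a topological substitute in two
cases, and Clozel \cite{Cl} extended it to all groups and to local systems. The
theorem says that the constituents of the inner cohomology
$H^i_!(S^M)=\mathrm{Im}\,(H^i_c\to H^i)$ occur in $H^i(S_K)$ or in
$H^{i+1}_c(S_K)$. Its proof has three substantial ingredients. The first is the
Borel--Serre compactification \cite{BS}, with its ad\`elic strata and its Hecke
correspondences. The second is an equivariance theorem of Newton and Thorne
\cite[Cor.~3.9]{NT}, proved in derived categories. The third, for local systems,
is the Harder--Schwermer theorem that the spectral sequence of $S^P\to S^M$
degenerates. The later accounts and variants known to us, such as
\cite[Theorem~5.16]{Ho} and \cite{AHTW}, also work on the boundary.

We shall do without all three. Take a cochain with compact support on $S^P$,
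spread it along the half--cylinder $S^P\times[0,\infty[$, and sum it over
$P(\Q)\ba G(\Q)$. The sum is locally finite. Up to cochains with compact support
it commutes with $d$ and with $\Hh$, and far out on the cylinder it gives back the
original cochain. The only geometry required is a remark on the short vectors of a
lattice (Lemma~2.1).

This is carried out in \S2, for any Artin ring of coefficients. Theorem~2.5 gives
Theorems~2.4 and~2.5 of \cite{Cl}. Complex local systems are treated in \S3, which
gives Theorem~3.4, Proposition~3.5 and Theorem~3.6 of \cite{Cl}. In \S4 we compare
the two methods and recover the rational statement \cite[Theorem~3.7]{Cl}.

One point in the statement has to be corrected. In characteristic $0$ we obtain
the results for all the levels considered in \cite{Cl}. In residue characteristic
$\ell>0$ we assume that $K_\ell\cap P(\Q_\ell)$ is the product of its intersections
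with $M$ and $N$. This is automatic unless $\ell$ is a ramified prime, and it is
customary in work on torsion classes (cf.\ \cite{NT}). It is not listed in
\cite{Cl}, but the proof there uses a splitting of $S^P\to S^M$ in cohomology which
need not exist otherwise. In \S5, which is not needed for the proofs, we show that
\emph{the theorem itself is false} if the condition is dropped.

The plan of factoring $H_c^i(S^P)\to H^i(S^P)$ through the cohomology at infinity
of $S_K$ is Scholze's. Our sums are pseudo--Eisenstein series \cite[II.1]{MW},
which were used in cohomology by Rohlfs and Speh \cite{RS}. Recognising a parabolic
subgroup from a lattice in the Lie algebra is a familiar device; see Grayson
\cite{Gr}.

\section{Eisenstein classes for a maximal parabolic subgroup: the lattice argument}

\subsection{}
The setting is that of \cite[\S2]{Cl}. Let $P=MN$ be a maximal proper
$\Q$--parabolic subgroup of $G$. Write $A_G\subset A_M$ for the identity components
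of the real points of the maximal $\Q$--split central tori of $G$ and $M$. Choose a
maximal compact subgroup $K_\infty$ of $G(\R)$ such that
$K_{M,\infty}=K_\infty\cap P(\R)$ is maximal compact in $M(\R)$, and put
$$
X_G=G(\R)/A_GK_\infty,\quad X_P=P(\R)/A_MK_{M,\infty},\quad
X_M=M(\R)/A_MK_{M,\infty}.
$$
Let $K=K_G=\prod K_p$ be neat in the sense of Pink \cite{P}. Let
$K_P=K\cap P(\A_f)$, and let $K_M$ be the image of $K_P$ in $M(\A_f)$. For
$H=G,P,M$ set
$$
S^H=H(\Q)\ba\bigl(X_H\times H(\A_f)/K_H\bigr),\qquad S_K=S^G .
$$
The actions are properly discontinuous, and free by neatness. The projection
$\pi:S^P\to S^M$ is proper, because $N(\Q)\ba N(\A)$ is compact.

Fix a local Artin ring $k$ (for instance $\Z/\ell^n\Z$, $\overline\Q$ or $\C$) and
a representation $L$ of $G(\Q)$ on a finitely generated $k$--module. It defines
local systems $\Ll$ on $S_K$ and $S^P$.

By a \emph{cochain} we mean a singular cochain, taken modulo those which vanish in
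a neighbourhood of each point. These are the sections of a fine resolution of
$\Ll$ \cite[II.3.9]{Go}. Thus they can be glued and pulled back, they have
supports, and the complexes $C^\bullet\supset C_c^\bullet$ compute $H^\bullet$ and
$H_c^\bullet$. A cochain can be multiplied by any integer--valued function,
evaluated at the first vertex of a simplex. Concretely, a cochain on $S^H$ is an
$H(\Q)$--equivariant function $f$ on $H(\A_f)/K_H$ whose values are cochains on
$X_H$.

Let $\Sigma$ be a finite set of primes such that, for $p\notin\Sigma$, the group
$K_p$ is hyperspecial and in good position: $G(\Q_p)=P(\Q_p)K_p$ and
$K_{M,p}\subset K_p$. Let $\Hh$ and $\Hh_M$ be the Hecke algebras over $k$ of $G$
and $M$ away from $\Sigma$. The algebra $\Hh$ acts on the cohomology of $S^P$ by
restriction of functions to $P$. It acts on that of $S^M$ through the unnormalised
Satake map $\Sat:\Hh\to\Hh_M$, which is restriction followed by integration
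over~$N$.

These actions are given by a single formula. Any $T\in\Hh$ is a finite sum
$\sum n_\nu 1_{p_\nu K^\Sigma}$ with $p_\nu\in P(\A_f^\Sigma)$. Its restriction to
$P$ is $\sum n_\nu 1_{p_\nu K_P^\Sigma}$, and
$\Sat(T)=\sum n_\nu 1_{m_\nu K_M^\Sigma}$, where $m_\nu$ is the image of $p_\nu$ in
$M$. Hence in all three cases
\begin{equation}\label{hecke}
(Tf)(g)=\sum_\nu n_\nu f(gp_\nu),
\end{equation}
with $p_\nu$ read as $m_\nu$ in the case of $M$. In particular, pulling back
functions from $M(\A_f)$ to $P(\A_f)$ commutes with $\Hh$.

\subsection{}
Since $G(\R)=P(\R)K_\infty$, the space
$$
Z=P(\Q)\ba\bigl(X_G\times P(\A_f)/K_P\bigr)
$$
is equal to $P(\Q)\ba P(\A)/A_GK_{M,\infty}K_P$. There are natural maps
$$
S^P\xleftarrow{\ \pr\ }Z\xrightarrow{\ q\ }S_K ,
$$
$q$ is a covering of a union of components of $S_K$, and $q^*\Ll=\pr^*\Ll$. Formula
\eqref{hecke} also defines an action of $\Hh$ on the cochains of $Z$, and $\pr^*$
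is equivariant.

Let $\fn\subset\fg$ be the Lie algebras of $N$ and $G$ over $\Q$, and let $\delta$
be the character $\det(\Ad|_\fn)$ of $P$. By the product formula,
$h=\log|\delta|_\A$ is a function on $Z$. Choose a one--parameter subgroup $(a_t)$
of $A_M$ with $h(a_t)=t$. As $P$ is maximal, $A_M=A_G\times\{a_t\}$, and
$\Ad(a_t)$ is diagonalisable with eigenvalues $e^{ct}$, where
\begin{equation}\label{weights}
c>0\ \text{ on }\fn,\qquad c\le0\ \text{ on }\fg/\fn .
\end{equation}
We identify $Z$ with the cylinder $S^P\times\R$ by means of $(\pr,h)$.

\begin{lem}
Let $C\subset S^P$ be compact. The restriction of $q$ to $C\times[t_0,\infty[$ is
proper for every $t_0$, and injective for large $t_0$.
\end{lem}

\begin{proof}
Choose a $K$--stable compact open subgroup $\hat\Lambda$ of $\fg\otimes\A_f$ and a
$K_\infty$--invariant norm on $\fg\otimes\R$. To $g\in G(\A)$ attach the normed
lattice
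$$
\Lambda_g=\fg\cap\Ad(g_f)\hat\Lambda,\qquad \|v\|_g=\|\Ad(g_\infty)^{-1}v\| .
$$
It depends only on $gA_GK_\infty K$, and for $\gamma\in G(\Q)$ the map
$\Ad(\gamma)$ is an isometry of $\Lambda_g$ onto $\Lambda_{\gamma g}$. So the length
of a shortest non--zero vector is a positive continuous function $\mu$ on $S_K$.

The points of $C\times\{t\}$ are represented by elements $g=pa_t$, with $p$ in a
fixed compact subset of $P(\A)$. Only finitely many lattices $\Lambda_g$ arise.
Choose a basis of $\Lambda_g\cap\fn$ for each of them. By \eqref{weights}, the
lengths of these basis vectors tend to $0$ as $t\to\infty$, uniformly in $p$. Hence
$\mu\circ q\to0$ uniformly on $C$, which proves properness.

The images in $\fg/\fn$ of the vectors $v\in\Lambda_g\smallsetminus\fn$ are
non--zero points of finitely many lattices. By \eqref{weights}, the operators
$\Ad(g_\infty)$ on $(\fg/\fn)\otimes\R$ are uniformly bounded for $t\ge0$. Therefore
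$\|v\|_g\ge\varepsilon$ for these $v$, with $\varepsilon>0$ independent of $p$ and
of $t\geq0$. We conclude that, for large $t$,
\begin{center}
\emph{the vectors of $\Lambda_g$ of length $<\varepsilon$ span $\fn$.}
\end{center}
Suppose that $g$ and $g'$ are two such elements and that $g'=\gamma g\kappa$, with
$\gamma\in G(\Q)$ and $\kappa\in A_GK_\infty K$. Then $\Ad(\gamma)\fn=\fn$, so
$\gamma\in P(\Q)$. It follows that $\kappa$ lies in
$P(\A)\cap A_GK_\infty K=A_GK_{M,\infty}K_P$. Thus $g$ and $g'$ define the same
point of $Z$.
\end{proof}

\subsection{}
Let $f$ be a cochain on $Z$ supported in some $C\times[t_0,\infty[$, with $C$
compact. By properness, its sum $q_*f$ over the fibres of $q$ is locally finite. If
we extend $f$ by zero from $P(\A_f)/K_P$ to $G(\A_f)/K$, then
$$
(q_*f)(g)=\sum_{\gamma\in P(\Q)\ba G(\Q)}\gamma^{-1}f(\gamma g).
$$
The map $q_*$ preserves compact supports and commutes with $d$. It also commutes
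with \eqref{hecke}: extension by zero does so because $P(\A_f)K$ is stable under
right multiplication by $G(\A_f^\Sigma)$, and the sum is taken on the left.

Let $u$ be the characteristic function of $\{h\ge0\}\subset Z$. For
$c\in C_c^\bullet(S^P,\Ll)$ we define
$$
E(c)=q_*(u\cdot\pr^*c)\in C^\bullet(S_K,\Ll).
$$
Let $D$ be $d$ or a Hecke operator. The cochain $D(u\cdot\pr^*c)-u\cdot\pr^*Dc$ is
supported above a compact subset of $S^P$. It vanishes where $|h|$ is large, since
$d$ is local and translation by $p_\nu$ changes $h$ by a constant. So it has compact
support, and therefore
$$
DE(c)\equiv E(Dc)\mod C_c^\bullet(S_K,\Ll).
$$
Write $H^\bullet_\infty$ for the cohomology of
$C^\bullet(S_K,\Ll)/C_c^\bullet(S_K,\Ll)$. We have obtained an $\Hh$--linear map
$E:H^i_c(S^P,\Ll)\to H^i_\infty$, whose target lies in the exact sequence of
$\Hh$--modules
\begin{equation}\label{les}
H^i(S_K,\Ll)\xrightarrow{\ \Res\ }H^i_\infty\xrightarrow{\ \partial\ }
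H^{i+1}_c(S_K,\Ll).
\end{equation}

\begin{prop}
There is a $k$--linear map $j^*:H^i_\infty\to H^i(S^P,\Ll)$ such that $j^*E$ is the
natural map $H^i_c(S^P,\Ll)\to H^i(S^P,\Ll)$.
\end{prop}

\begin{proof}
Exhaust $S^P$ by a sequence of compact submanifolds with boundary $C$. The modules
$H^{i-1}(C,\Ll)$ have finite length, so the Mittag--Leffler condition holds and
$H^i(S^P,\Ll)=\varprojlim H^i(C,\Ll)$.

Let $b$ be an $i$--cochain on $S_K$ such that $db$ has compact support. By
properness, $q^*b$ is closed on $C\times[t,\infty[$ for large $t$, so it defines a
class in $H^i(C,\Ll)$. These classes are independent of $t$, compatible as $C$
grows, and zero if $b$ is exact or has compact support. This defines $j^*$.

Now let $b=E(c)$, and let $C$ contain the support of $c$. Choose $t_0>0$ such that
$q$ is injective on $C\times[t_0,\infty[$, and then $t>t_0$ such that
$q(C\times[t,\infty[)$ avoids the compact set $q(C\times[0,t_0])$. A point of
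$C\times[t,\infty[$ is then the only point of its fibre in $C\times[0,\infty[$.
Hence $q^*E(c)=\pr^*c$ on $C\times[t,\infty[$.
\end{proof}

Thus $\ker E$ is contained in the kernel of $H^i_c(S^P,\Ll)\to H^i(S^P,\Ll)$. In
other words, the $\Hh$--module $H^i_!(S^P,\Ll)$ is a quotient of the submodule
$\mathrm{Im}\,E$ of $H^i_\infty$. By \eqref{les} we have proved:

\begin{theo}
Every $\Hh$--submodule of $H^i_!(S^P,\Ll)$ is an extension of a subquotient of
$H^{i+1}_c(S_K,\Ll)$ by a subquotient of $H^i(S_K,\Ll)$.
\end{theo}

\subsection{}
It remains to pass from $P$ to $M$. Take $L=k$, and let $\ell\ge0$ be the residue
characteristic of $k$. The condition announced in the introduction is
\begin{equation}\label{split}
\ell=0\qquad\text{or}\qquad K_{M,\ell}\subset K_\ell .
\end{equation}
It holds whenever $\ell\notin\Sigma$.

\begin{lem}
Under \eqref{split}, the map $\pi^*:H^i(S^M,k)\to H^i(S^P,k)$ is injective.
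\end{lem}

\begin{proof}
If $K_M\subset K_P$, the inclusion $M\subset P$ gives a section of $\pi$. In
general, let $N_p$ be the group generated by the compact set
$N(\Q_p)\cap K_{M,p}K_{P,p}K_{M,p}$. As $N$ is unipotent, this is a compact open
pro--$p$ subgroup of $N(\Q_p)$. It is normalised by $K_{M,p}$. The group
$K'_p=K_{M,p}N_p$ contains $K_{P,p}$ with index a power of $p$, and the index is $1$
when $K_{M,p}\subset K_p$. So the index $e$ of $K_P$ in $K'=\prod K'_p$ is
invertible in $k$.

The group $P(\Q)$ acts freely on $X_P\times P(\A_f)/K'$, because $M(\Q)$ acts freely
on $X_M\times M(\A_f)/K_M$ and $N(\R)$ acts freely on $X_P$. Thus $\pi$ is a
covering of degree $e$ followed by a map which has a section. Both are injective on
cohomology, the first by the transfer.
\end{proof}

Since $\pi$ is proper and $\pi^*$ commutes with $\Hh$, the lemma makes
$H^i_!(S^M,k)$ a submodule of $H^i_!(S^P,k)$. Theorem~2.3 now gives:

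\begin{theo}
Assume \eqref{split}. The $\Hh$--module $H^i_!(S^M,k)$ is an extension of a
subquotient of $H^{i+1}_c(S_K,k)$ by a subquotient of $H^i(S_K,k)$. In particular:

$(i)$ each of its irreducible subquotients is a subquotient of one of these two
modules;

$(ii)$ if $\fm$ is a maximal ideal of $\Hh$ and $H^i_!(S^M,k)_\fm\neq0$, then
$H^i(S_K,k)_\fm$ and $H^{i+1}_c(S_K,k)_\fm$ are not both zero.
\end{theo}

\section{Complex local systems: the constant term}

\subsection{}
Now let $k=\C$, and let $L$ be an algebraic representation of $G$. No condition
like \eqref{split} is imposed on $K$. The representation $H^j(\fn,L)$ of $M$ defines
a local system $\Ll^j$ on $S^M$. Theorem~2.3 already covers $\Ll$, so we only need
a replacement for Lemma~2.4. We use the map of Harder and Schwermer \cite{Ha,Sch},
but only its injectivity, which is the easy half of their theorem.

\begin{lem}
There is an injection of $\Hh$--modules
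$$
\bigoplus_j H_!^{i-j}(S^M,\Ll^j)\longrightarrow H^i_!(S^P,\Ll).
$$
\end{lem}

\begin{proof}
We compute with differential forms, on which $\Hh$ again acts by \eqref{hecke}. The
group $P(\A)$ acts on the functions $f:P(\A_f)/K_P\to\Omega^\bullet(X_P,L)$ by
$(pf)(g)=p_\infty f(p_f^{-1}g)$. The de Rham complex $\Omega$ of $(S^P,\Ll)$
consists of the $P(\Q)$--invariant functions. Averaging over the compact space
$N(\A)/N(\Q)$ commutes with $d$ and preserves $P(\Q)$--invariance. Hence the
subcomplex $\Omega_0$ of $N(\A)$--invariant elements is a direct summand of
$\Omega$.

We have $X_P=N(\R)\times X_M$, and the invariant $L$--valued forms on $N(\R)$ make
up the Lie algebra complex $C^\bullet(\fn,L)$. So $\Omega_0$ is the complex of
$M(\Q)$--equivariant functions
$$
M(\A_f)/K_M\longrightarrow\Omega^\bullet(X_M)\otimes C^\bullet(\fn,L).
$$
As $M$ is reductive, $H^\bullet(\fn,L)$, with zero differential, is an
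$M$--equivariant direct summand of the complex $C^\bullet(\fn,L)$. Therefore
$\bigoplus_j\Omega^{\bullet-j}(S^M,\Ll^j)$ is a direct summand of $\Omega$, and its
inclusion is injective on cohomology. This inclusion commutes with $\Hh$ by
\eqref{hecke}, and it preserves compact supports since $\pi$ is proper.
\end{proof}

A character in subscript will denote a generalised eigenspace; recall that the
cohomology spaces in question have finite dimension. Combining the lemma with
Theorem~2.3, we obtain:

\begin{theo}
The $\Hh$--module $\bigoplus_jH_!^{i-j}(S^M,\Ll^j)$ is an extension of a subquotient
of $H_c^{i+1}(S_K,\Ll)$ by a subquotient of $H^i(S_K,\Ll)$. Hence, if $\chi$ is a
character of $\Hh_M$ and $\chi'=\chi\circ\Sat$,
$$
\sum_j\dim H_!^{i-j}(S^M,\Ll^j)_\chi\ \le\
\dim H^i(S_K,\Ll)_{\chi'}+\dim H_c^{i+1}(S_K,\Ll)_{\chi'} .
$$
In particular, if $\chi$ occurs in some $H_!^{i-j}(S^M,\Ll^j)$, for example in the
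cuspidal cohomology, then $\chi'$ occurs in $H^i(S_K,\Ll)$ or in
$H_c^{i+1}(S_K,\Ll)$.
\end{theo}

\subsection{}
As in \cite[\S3.3]{Cl}, a twist allows any coefficient system on $M$. Fix a Borel
subgroup of $G_\C$ inside $P_\C$, with maximal torus in $M_\C$, and let $\rho$ be
half the sum of the positive roots. Let $L_M$ be the irreducible representation of
$M$ with highest weight $\xi$. Choose an even integer $r$ such that
$\xi+r\delta+\rho$ is regular for $G$. Every large even $r$ will do, since $\delta$
vanishes on the coroots of $M$ and is positive on those of $N$.

Write $\xi+r\delta+\rho=w(\nu+\rho)$, with $\nu$ dominant and $w$ in the Weyl group.
Let $L$ be irreducible of highest weight $\nu$, and let $j$ be the length of $w$.
Kostant's theorem \cite[Theorem~5.14]{Ko} says that $L_M\otimes\delta^r$ is then a
summand of $H^j(\fn,L)$. For $\gamma\in M(\Q)$ we have
$\delta(\gamma)^r=|\delta(\gamma)|_{\A_f}^{-r}$. So multiplication by
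$|\delta|_{\A_f}^{-r}$ identifies the cochains for $L_M$ with those for
$L_M\otimes\delta^r$. It preserves supports, and it changes a character $\chi$ of
$\Hh_M$ into its unramified twist
$\chi_r:\varphi\mapsto\chi(|\delta|_{\A_f}^{-r}\varphi)$. Theorem~3.2 gives:

\begin{theo}
If $\chi$ occurs in $H_!^n(S^M,\Ll_M)$, then $\chi_r\circ\Sat$ occurs in
$H^{n+j}(S_K,\Ll)$ or in $H_c^{n+j+1}(S_K,\Ll)$.
\end{theo}

\section{Relation with the Borel--Serre boundary}

The space $H^i_\infty$ is the direct limit of the $H^i(S_K\smallsetminus B,\Ll)$
over the compact subsets $B$. It is therefore the cohomology of the Borel--Serre
boundary, and \eqref{les} is part of the usual long exact sequence. In the
compactification $q(z,t)$ tends, as $t\to\infty$, to the point $z$ of the face
$S^P$. So our $j^*$ is the restriction to this face.

With this dictionary, the case $k=\overline\Q$ of the next statement is
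\cite[Theorem~3.7]{Cl}.

\begin{theo}
Let $k$ be a field, $\chi:\Hh\to k$ a character, and
$\alpha\in H^i_!(S^P,\Ll)_\chi$. Then either $\alpha=j^*\Res\,\beta$ with
$\beta\in H^i(S_K,\Ll)_\chi$, or $\alpha=j^*\gamma$ with
$\gamma\in(H^i_\infty)_\chi$ and $\partial\gamma\ne0$ in
$H_c^{i+1}(S_K,\Ll)_\chi$.
\end{theo}

\begin{proof}
Taking generalised eigenspaces is exact on modules of finite dimension. Lift
$\alpha$ to $c\in H^i_c(S^P,\Ll)_\chi$ and put $\gamma=E(c)$. By Proposition~2.2,
$j^*\gamma=\alpha$. If $\partial\gamma=0$, then \eqref{les} provides $\beta$.
\end{proof}

Note that we never had to prove the equivariance of a map going back from $G$ to
$P$, or from $P$ to $M$. Such maps served only to control kernels. In \cite{Cl}, on
the other hand, an equivariant left inverse $\pi_*$ of $\pi^*$ is used (Lemma~2.2
there). It is deduced from a splitting of the cohomology of the fibres of $\pi$, but
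with torsion coefficients this does not split $R\pi_*k$ in general. Whenever
$\pi_*$ does exist, $\pi^*$ is injective and our proof of Theorem~2.5 applies.

\section{Non--split levels: a counterexample}

\subsection{}
We show that \eqref{split} cannot be removed from Theorem~2.5. Throughout,
$k=\F_2$. Let $\omega$ be a primitive cube root of $1$, and put $F=\Q(\omega)$,
$\Oo=\Z[\omega]$, $\theta=1-\omega$. Take
$$
G=G_1\times G_2,\qquad G_1=PGL_2,\qquad G_2=\Res_{F/\Q}PGL_2 .
$$
Let $P$ be the product of the upper triangular subgroup of $G_1$ with $G_2$, so that
$M=\mathbb G_m\times G_2$.

Let $U\subset PGL_2(\hat\Z)$ be the principal congruence subgroup of level $9$. Let
$\epsilon_1$ be its character given by the signature of
$PGL_2(\F_2)\cong\mathfrak S_3$. Define $V=\prod V_p\subset G_2(\A_f)$ as follows.
\begin{itemize}
\item $V_2$ is the normaliser of the standard Iwahori subgroup. It contains the
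Iwahori subgroup with index $2$, which defines a character $\epsilon_2$ of $V$.
\item $V_3$ is the inverse image of the subgroup
$\left(\begin{smallmatrix}1&\theta*\\0&1\end{smallmatrix}\right)$ of
$PGL_2(\Oo/3)$.
\item $V_p=PGL_2(\Oo\otimes\Z_p)$ for $p>3$.
\end{itemize}
Let $K\subset U\times V$ be the kernel of $\epsilon_1\epsilon_2$. It is a product
$\prod K_p$, and we can take $\Sigma=\{2,3\}$.

The elements of $U_3$ and $V_3$ are represented by matrices $1+x$ with
$3\mid\mathrm{tr}\,x$ and $3\theta\mid\det x$. So the eigenvalues of $K_3$ in the
adjoint representation lie in $\{z\in\overline\Q_3:|z-1|<|\theta|\}$. This group is
torsion--free, hence $K$ is neat, and so is $U\times V$.

Let $Y$ and $W$ be the quotients attached to $(G_1,U)$ and $(G_2,V)$. Let $Y'$ and
$W'$ be their double covers defined by $\epsilon_1$ and $\epsilon_2$. Then $S_K$ is
the quotient of $Y'\times W'$ by the diagonal action of $\Delta=\Z/2\Z$. Since
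$\epsilon_1$ is non--trivial on $N(\Z_2)$, the group $K_M$ is the product of the
diagonal subgroup of $U$ with $V$. Therefore
$$
S^M=\bigl((\Z/9\Z)^\times/\pm1\bigr)\times W .
$$

Put $\varpi=1+3\omega$, of norm $7$ and trace $-1$. We use the standard Hecke
operators $T_7$ of $G_1$ and $T_\varpi$ of $G_2$. Both have degree $8$, and both are
self--adjoint for Poincar\'e duality because their double cosets are stable under
inversion.

\subsection{}
The field $F$ has class number one and $\Oo^\times$ maps onto $(\Oo/3)^\times$. By
strong approximation, $W'$ is thus a connected hyperbolic manifold
$\Gamma\ba\mathbb H^3$, with $\Gamma\subset PGL_2(\Oo)$.

\begin{lem}
A homomorphism $\Gamma\to\F_4$ which kills all parabolic elements is zero.
\end{lem}

\begin{proof}
Let $\Gamma_1\subset PGL_2(\Oo)$ consist of the elements which are trivial modulo
$\theta$ and upper triangular modulo $2$. Its index is $24\cdot5$. It contains
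$\Gamma$ as a normal subgroup, with quotient an elementary abelian $3$--group, and
its translations $z\mapsto z+b$ belong to $\Gamma$.

Consider the triangle $0,1,1+\omega$. Its vertices, the midpoints of its sides, its
centre and $\infty$ are the vertices of a regular ideal cube, with dihedral angles
$\pi/3$. One checks that the ends of each edge are represented by a basis $v,v'$ of
$\Oo^2$, and that one of them is congruent to $\infty$ modulo $2$. So the rotation
$v\mapsto\omega v$, $v'\mapsto v'$ about this edge lies in $\Gamma_1$. The twelve
rotations generate the even subgroup of the reflection group of the cube. The cube
is a union of five regular ideal tetrahedra, each of volume $v_0$, so this subgroup
has covolume $10v_0$. Classically $PGL_2(\Oo)$ is the group of direct symmetries of
the tiling by such tetrahedra, and has covolume $v_0/12$. Hence the rotations
generate $\Gamma_1$.

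We may assume that our homomorphism is an eigenvector for $\Gamma_1/\Gamma$. As this
group has odd order, the homomorphism is the restriction of a class in
$H^1(\Gamma_1,\F_4(\psi))$, for a character $\psi$ of $\Gamma_1/\Gamma$, and this
class vanishes on the stabiliser of each cusp. It defines an affine action of
$\Gamma_1$ on $\F_4$, with linear part $\psi$, in which the stabiliser of each
vertex of the cube has a fixed point. We must find a point fixed by $\Gamma_1$.

Mark the edges on whose rotation $\psi\neq1$. The rotation about an unmarked edge
acts as a translation of order dividing $3$, hence trivially. The rotation about a
marked edge has a unique fixed point, which is the same for adjacent marked edges.
It is therefore enough to show that the marked edges form a connected graph.

This graph has no vertex of valence $1$, since each of the three rotations at a
vertex lies in the group generated by the other two. So each component contains a
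cycle, and if the graph were disconnected it would consist of two opposite squares.
But $\infty$ has valence $0$ or $3$, because the three rotations there, suitably
oriented, differ by translations.
\end{proof}

\begin{lem}
$T_\varpi$ is the identity on $H^1(W',k)$.
\end{lem}

\begin{proof}
By Lemma~5.1 it suffices to check this after restriction to each cusp. Move the cusp
to $\infty$ by an element of $SL_2(\Oo)$. After a further translation, the conjugated
Iwahori subgroup at $2$ is the upper or the lower one, so it contains the diagonal
units. As $\varpi\equiv1$ modulo $3$, the coset representatives
$$
\begin{pmatrix}1&0\\0&\varpi\end{pmatrix},\qquad
\begin{pmatrix}\varpi&6b\\0&1\end{pmatrix}\quad(0\le b<7)
$$
lie in the conjugated level subgroup at all places other than $\varpi$. Hence
$T_\varpi c$ is the sum of the translates of $c$ by these rational matrices. Let $x$
be in the lattice of translations of the cusp. The first matrix contributes
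$c(\varpi x)$ to $(T_\varpi c)(x)$. The other seven form a transfer, and contribute
$c(7x/\varpi)$. The total is $c((\varpi+\bar\varpi)x)=c(x)$.
\end{proof}

\subsection{}
For a finite Hecke module $A$, let $A^\circ$ be the largest summand on which $T_7$ is
invertible and $T_\varpi$ is nilpotent. If only one of the two operators acts, we
impose only its condition.

\begin{prop}
We have $H^2_!(S^M,k)^\circ\ne0$, whereas $H^2(S_K,k)^\circ=0$ and
$H^3_c(S_K,k)^\circ=0$. Thus assertions $(i)$ and $(ii)$ of Theorem~2.5 both fail
for this neat level, with $i=2$.
\end{prop}

\begin{proof}
The class of the connected double cover $W'\to W$ is non--zero in $H^1(W,k)$. It is
inner, since the cusp groups of $W$ are unipotent and so are killed by $\epsilon_2$.
It comes from $H^1(\Delta,H^0(W',k))$, so $T_\varpi$ acts on it by $8=0$. By
Poincar\'e duality, $H^2_!(W,k)^\circ\neq0$. On the functions on
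$(\Z/9\Z)^\times/\pm1$, the operator $\Sat(T_7)$ is $7\tau+\tau^{-1}$, where $\tau$
is a translation of order $3$. This is not nilpotent, so
$H^2_!(S^M,k)^\circ\ne0$.

The components of $Y$ and $Y'$ are non--compact surfaces, so $H^2$ vanishes for
both. The components of $Y'$ are distinguished by the determinant, so $T_7$ acts on
$H^0(Y',k)$ as $8$ times a permutation, that is, by $0$. Hence
$H^\bullet(Y',k)^\circ$ reduces to a single $k[\Delta]$--module $I$ in degree $1$.
By Hochschild--Serre, $H^1(\Delta,I)=H^2(Y,k)^\circ=0$. Every finite
$k[\Delta]$--module is the sum of a free module and a trivial one, so $I$ is free.

By the K\"unneth formula,
$$
H^n(Y'\times W',k)^\circ=I\otimes H^{n-1}(W',k)^\circ .
$$
This is zero for $n=0$, free over $k[\Delta]$ for $n=1$, and zero for $n=2$ by
Lemma~5.2. Applying Hochschild--Serre to $Y'\times W'\to S_K$, we get
$H^2(S_K,k)^\circ=0$. Finally $S_K$ has dimension $5$, so $H^3_c(S_K,k)^\circ=0$ by
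duality.
\end{proof}

\end{document}
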